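\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On the Lax eigenbasis and the analyticity of the Birkhoff map of the Benjamin-Ono equation on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard, Kappeler, and Topalov that the Birkhoff map of the periodic
Benjamin-Ono equation is a real analytic diffeomorphism $H^s_{r,0}\to\h^{s+1/2}_{r,0}$ for every $s>-1/2$.
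The eigenbasis of the Lax operator is treated as a single element of a Banach algebra of matrices with
off-diagonal decay. Its analytic dependence on the potential follows from the implicit function theorem
and a rank one commutator identity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with the periodic Benjamin-Ono equation
\begin{equation}\label{eq:BO}
\partial_tu=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
a model for long internal waves \cite{Ben,DA}. It is considered on the Sobolev spaces $H^s_{r,0}$, $s>-1/2$,
of real distributions of mean zero. G\'erard and Kappeler \cite{GK} for $s=0$, and G\'erard, Kappeler, and
Topalov \cite{GKT1} for all $s>-1/2$, constructed a homeomorphism
\[
\Phi:H^s_{r,0}\to\h^{s+1/2}_{r,0},\qquad u\mapsto(\Phi_n(u))_{n\ne0},
\]
whose components rotate at constant speed along the solutions of \eqref{eq:BO}. It is called the Birkhoff
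map, or nonlinear Fourier transform. Here $\h^\beta_{r,0}$ consists of the sequences $(z_n)_{n\neq 0}$ with
$z_{-n}=\overline{z_n}$ and $\sum|n|^{2\beta}|z_n|^2<\infty$.

The map $\Phi$ is built from the Lax operator on the Hardy space $H_+$,
\[
L_u:=D-T_u,\qquad D:=-i\partial_x,\qquad T_uf:=\Pi(uf),
\]
where $\Pi$ is the projector onto the nonnegative frequencies. Let $\lambda_0<\lambda_1<\cdots$ be the
eigenvalues of $L_u$, let $\gamma_n:=\lambda_n-\lambda_{n-1}-1$, and let $S$ be the shift $f\mapsto e^{ix}f$.
The orthonormal eigenfunctions $f_n$ are fixed by requiring
\begin{equation}\label{eq:normalization}
\la f_0|1\ra>0,\qquad \la Sf_n|f_{n+1}\ra>0,\quad n\ge0 .
\end{equation}
For $n\ge1$ one then sets $\Phi_{-n}:=\overline{\Phi_n}$ and
\begin{equation}\label{eq:Phi}
\Phi_n:=\frac{\la1|f_n\ra}{\sqrt{\kappa_n}},\qquad
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big).
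\end{equation}

Our purpose is to give a simple proof of the main theorem of \cite{GKT4}.

\begin{Th}[G\'erard, Kappeler, Topalov]\label{th:Phi}
Let $s>-1/2$. Then $\Phi:H^s_{r,0}\to\h^{s+1/2}_{r,0}$ is a real analytic diffeomorphism.
\end{Th}

We derive it from a statement about the whole eigenbasis. For a matrix $A=(A_{jk})_{j,k\ge0}$ and
$\beta\in\R$, put
\begin{equation}\label{eq:decay}
[A](d):=\sup_{j-k=d}|A_{jk}|,\qquad
\|A\|_\beta:=\Big(\sum_{d\in\Z}\la d\ra^{2\beta}\,[A](d)^2\Big)^{1/2},
\end{equation}
where $\la d\ra:=\max(1,|d|)$. Let $\M^\beta$ be the Banach space of matrices with $\|A\|_\beta<\infty$.
Let $U(u)$ be the unitary matrix $U_{jn}:=\widehat{f_n}(j)$.

\begin{Th}\label{th:U}
Let $s>-1/2$. Then $u\mapsto U(u)$ and $u\mapsto(\lambda_n(u)-n)_{n\ge0}$ are real analytic maps from
$H^s_{r,0}$ to $\M^{s+1}$ and to $\ell^\infty$, respectively.
\end{Th}

\begin{Rem}
The only results on the Benjamin-Ono equation that we assume are those listed in
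Proposition \ref{prop:known}: the spectral facts for real potentials that underlie \eqref{eq:Phi}, and
the homeomorphism property of $\Phi$. They come from \cite{GK,GKT1} and are also the starting point of
\cite{GKT4}. No result of \cite{GKT2,GKT3,GKT4} is used.
\end{Rem}

\begin{Rem}
The condition $s>-1/2$ is the one under which $\M^{s+1}$ is an algebra. By \cite{GT}, $\Phi$ extends as a
homeomorphism, but not as an analytic map, to a logarithmic refinement of $H^{-1/2}_{r,0}$.
\end{Rem}

\noindent{\em Ideas of the proof of Theorem \ref{th:Phi}.}
There are three difficulties. The first is to control the decay of $\la1|f_n\ra$ on a complex neighborhood
that does not depend on $n$. The Toeplitz matrix $T_u$ lies in $\M^s$, and the eigenvalues are separated.
Hence $L_u$ can be diagonalized in $\M^{s+1}$ by one application of the implicit function theorem. The decay
is then automatic, because every row of a matrix in $\M^{s+1}$ has it.

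The second difficulty is that \eqref{eq:normalization} is recursive, so the phase of $f_n$ is a product of
$n$ factors. These factors are determined by the subdiagonal entries of the matrix of $S$ in an eigenbasis.
Since $L_uS-S(L_u+1)$ has rank at most one, all the {\em other} entries of that matrix are dominated by a rank
one matrix. The variation of the subdiagonal can be written in terms of these other entries alone, and is
therefore summable.

The third difficulty is the invertibility of $d\Phi$. Up to a weight and a smoother term, $\Phi(u)$ equals
$A(u)\Pi u$, with $A(u)$ invertible in $\M^{s+1}$. Differentiating the factor $A(u)$ contributes only a compact
operator, so $d\Phi$ is Fredholm of index zero. It is one-to-one because $u$ is recovered from $\Phi(u)$ by
formulas that can be differentiated.

\smallskip
\noindent{\em Outline of the proof of Theorem \ref{th:Phi}.}
Section \ref{sec:prelim} collects the properties of $\M^\beta$ and shows that $U(w)\in\M^{s+1}$ for real $w$.
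In Section \ref{sec:diag} we diagonalize $L_u$ for complex $u$ near $w$. In Section \ref{sec:Birkhoff} we
restore the normalization \eqref{eq:normalization} and obtain Theorem \ref{th:U} and the analyticity of $\Phi$.
The differential is treated in Section \ref{sec:proof}. The summability statement,
Proposition \ref{prop:nu}, is proved in Section \ref{sec:nu}.

\smallskip
\noindent{\em Related work.}
The only earlier proof of Theorem \ref{th:Phi} known to us is that of \cite{GKT4}. Later papers, such as
\cite{KM,Hu}, take the theorem as an input. That proof relies on the spectral theory for complex potentials
and the analyticity of the gap sequence from \cite{GKT2}, and on the analysis near zero and a combinatorial
Vanishing Lemma from \cite{GKT3}. It expands Riesz projectors at an approximating finite gap potential and
estimates the multilinear terms. It inverts $d\Phi$ by means of the Poisson relations, finite gap potentials,
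and a Toeplitz factorization. None of these tools is needed here.

We do keep two features of the plan of \cite{GKT4}: conveniently normalized eigenfunctions are corrected by
products whose increments are summable, and $d\Phi$ is inverted through the Fredholm alternative. The
commutator identity of Lemma \ref{lem:shift}, and the reconstruction of $u$ that we linearize in
Lemma \ref{lem:injective}, are due to G\'erard and Kappeler \cite{GK}. The norm \eqref{eq:decay} is the decay
norm of Berti and Bolle \cite{BB}, used for KAM reducibility in \cite{BBM}. Diagonalization in matrix algebras of
this kind appears already in \cite{Po}. Equation \eqref{eq:Friedrichs} below is the basic equation of Friedrichs'
method of similar operators \cite{Fr,BKU}.

\smallskip
\noindent{\em Notation.}
We write $\h^\beta_c$ for the space of complex sequences on $\Z$ with
$\|z\|_\beta^2:=\sum\la n\ra^{2\beta}|z_n|^2<\infty$, and $\h^\beta_{\ge0}$, $\h^\beta_+$ for its subspaces of
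sequences supported in $n\ge0$ and in $n\ge1$. We identify $\h^\beta_{r,0}$ with $\h^\beta_+$, regarded as a
real space. Fourier coefficients identify the complex Sobolev space $H^\beta_c$ with $\h^\beta_c$, and the Hardy
space $H^\beta_+$ with $\h^\beta_{\ge0}$. Thus $e_k=e^{ikx}$ is the $k$th unit vector, $e_0=1$, and operators on
$H_+:=H^0_+$ are matrices. The mean zero part of $H^\beta_c$ is $H^\beta_{c,0}$, and
$\la f|g\ra:=\sum\widehat f(n)\overline{\widehat g(n)}$. Elements of $\ell^\infty$ are identified with diagonal
matrices.

Besides the analytic implicit and inverse function theorems in Banach spaces \cite[Appendix B]{PT}, we use two
elementary facts.
\begin{itemize}
\item[(A1)] A bounded map from a ball in a complex Banach space to $\ell^\infty$ is holomorphic if its
components are (Cauchy's estimates, cf.\ \cite[Theorem A.3]{KP}).
\item[(A2)] If $u\mapsto(t_n(u))\in\ell^\infty$ is real analytic with real entries and $\inf_nt_n(w)>0$, then
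$u\mapsto(t_n(u)^{-1/2})\in\ell^\infty$ is real analytic near $w$ (binomial series).
\end{itemize}
The exponent $s>-1/2$ is fixed from now on.

\section{Preliminaries}\label{sec:prelim}

We first state the results taken from the literature. For items (i) and (ii) see \cite[Sections 2--4]{GK} if
$s\ge0$ and \cite[Section 3]{GKT1} if $s<0$. Item (iii) is \cite[Theorem 1]{GK} together with
\cite[Theorem 6, Proposition 5]{GKT1}, in the numbering of the arXiv versions.

\begin{Prop}\label{prop:known}
Let $u\in H^s_{r,0}$ and $\sigma:=\min(s,0)$.
\begin{itemize}
\item[(i)] The operator $L_u$, with domain $\{f\in H^{\sigma+1}_+\,|\,L_uf\in H_+\}$, is self-adjoint on $H_+$.
Its spectrum consists of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, with $\gamma_n\ge0$ and
$\lambda_n=n-\sum_{k>n}\gamma_k$. Exactly one orthonormal basis of corresponding eigenfunctions satisfies
\eqref{eq:normalization}.
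\item[(ii)] For $n\ge1$ one has $\kappa_n>0$ and $|\la1|f_n\ra|^2=\gamma_n\kappa_n$, that is,
$|\Phi_n|^2=\gamma_n$.
\item[(iii)] The map $\Phi:H^s_{r,0}\to\h^{s+1/2}_+$ is a homeomorphism.
\end{itemize}
\end{Prop}

By (i), for real potentials $\sum_k\gamma_k=|\lambda_0|$, and hence
\begin{equation}\label{eq:spacing}
|\lambda_n-n|\le|\lambda_0|,\qquad |p-n|\le|\lambda_p-\lambda_n|\le(1+|\lambda_0|)\,|p-n| .
\end{equation}

Our estimates all come from the classical Sobolev product inequality
\begin{equation}\label{eq:conv}
\|a*b\|_t\le C_{r,t}\|a\|_r\|b\|_t,\qquad r>1/2,\quad |t|\le r .
\end{equation}
(For $t=r$ it follows from Young's inequality and $\h^r_c\subset\ell^1$, for $t=-r$ by duality, and in between
by interpolation.) Since $s>-1/2$, it applies with $r=s+1$ and $t\in\{0,s,s+1\}$.

Note that $\|A^*\|_\beta=\|A^\top\|_\beta=\|A\|_\beta$, and that $S$ and the bounded diagonal matrices belong to
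every $\M^\beta$. Moreover $\|T_u\|_s=\|u\|_s$, because $(T_u)_{jk}=\widehat u(j-k)$.

\begin{Lem}\label{lem:algebra}
(i) For $t\in\{0,s,s+1\}$, matrix multiplication defines bounded bilinear maps
\begin{gather*}
\M^{s+1}\times\M^t\to\M^t,\qquad \M^t\times\M^{s+1}\to\M^t,\\
\M^{s+1}\times\h^t_{\ge0}\to\h^t_{\ge0},\qquad \M^t\times\h^{s+1}_{\ge0}\to\h^t_{\ge0}.
\end{gather*}
In particular, $\M^{s+1}$ is a Banach algebra for an equivalent norm.

\noindent(ii) For $A\in\M^{s+1}$, $\xi\in\h^{s+1}_{\ge0}$, and $\eta\in\h^s_{\ge0}$,
\[
\sum_{p,n\ge0}|A_{pn}|\,|\xi_p|\,|\eta_n|\le C\|A\|_{s+1}\|\xi\|_{s+1}\|\eta\|_s .
\]
\end{Lem}

\begin{proof}
Componentwise, $[AA']\le[A]*[A']$ and $|Az|\le[A]*|z|$, so (i) follows from \eqref{eq:conv}. The sum in (ii)
is at most $\big\|[A^\top]*|\xi|\big\|_{-s}\|\eta\|_s$. As $-s\le s+1$, \eqref{eq:conv} applies again.
\end{proof}

All the sums involved converge absolutely, so these products are associative and agree with composition of
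operators. In particular $L_u:\h^{s+1}_{\ge0}\to\h^s_{\ge0}$ is bounded for every $u\in H^s_{c,0}$. Identities
containing $L_u$ are understood between these two spaces.

The next lemma refines the bound on $\sup_n\|e^{-inx}f_n\|_{s+1}$ in \cite[Lemma 2.3]{GKT4}. The absorption
argument is similar, but the supremum over $n$ is taken inside the norm.

\begin{Lem}\label{lem:U(w)}
For any $w\in H^s_{r,0}$, the matrices $U(w)$ and $U(w)^{-1}=U(w)^*$ belong to $\M^{s+1}$.
\end{Lem}

\begin{proof}
Each $f_n$ lies in $H^{s+1}_+$. For $s\le0$ this is part of Proposition \ref{prop:known}(i). For $s>0$ we start
from $f_n\in H^1_+$ and iterate: if $f_n\in H^t_+$ with $t\ge1$, then
$Df_n=\lambda_nf_n+\Pi(wf_n)\in H^{\min(s,t)}_+$ by \eqref{eq:conv}.

Fix $m\ge0$ and let $a(d):=\max_{0\le n\le m}|\widehat{f_n}(n+d)|$ for $d\in\Z$. Then $a\in\h^{s+1}_c$ and
$0\le a\le1$. For $n+d\ge0$ the eigenvalue equation reads
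\[
d\,\widehat{f_n}(n+d)=(\lambda_n-n)\widehat{f_n}(n+d)+\sum_{l\in\Z}\widehat w(d-l)\widehat{f_n}(n+l).
\]
By \eqref{eq:spacing} it follows that $\la d\ra a(d)\le(b*a)(d)$ for all $d\in\Z$, where $b\in\h^s_c$ is given by
$b(0):=1+|\lambda_0|$ and $b(l):=|\widehat w(l)|$ for $l\ne0$. Write $b=b'+b''$, with $b'$ finitely supported and
$C_{s+1,s}\|b''\|_s\le1/4$. Then
\[
\|a\|_{s+1}\le\|b*a\|_s\le\tfrac14\|a\|_{s+1}+C'\|a\|_s\le\tfrac12\|a\|_{s+1}+C''.
\]
In the last step we separated the indices $|d|>4C'$ and used $a\le1$ for the others. The constants $C'$ and $C''$ do
not depend on $m$. Letting $m\to\infty$ gives $\|U(w)\|_{s+1}\le2C''$ by monotone convergence.
\end{proof}

Finally, we write the commutator identity of \cite[Section 2]{GK} in an eigenbasis that need not be orthogonal.

\begin{Lem}\label{lem:shift}
Let $u\in H^s_{c,0}$. Suppose that $L_uW=W\Lambda$, where $W$ is invertible in $\M^{s+1}$ and
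$\Lambda=\diag(\lambda_n)$ with $\lambda_n-n$ bounded. Put
\begin{equation}\label{eq:N}
N:=W^{-1}SW,\quad \nu_n:=N_{n+1,n},\quad \xi:=W^{-1}1,\quad \eta_n:=-\sum_{k\ge0}\widehat u(-1-k)W_{kn}.
\end{equation}
Then $\|\xi\|_{s+1}\le\|W^{-1}\|_{s+1}$, $\|\eta\|_s\le C\|W\|_{s+1}\|u\|_s$, and
\begin{equation}\label{eq:rank one}
(\lambda_p-\lambda_n-1)N_{pn}=\xi_p\,\eta_n,\qquad p,n\ge0 .
\end{equation}
\end{Lem}

\begin{proof}
The vector $\xi$ is a column of $W^{-1}$, and $\eta$ is the image of $(-\widehat u(-1-k))_{k\ge0}$ under $W^\top$.
This gives the two bounds. For $h\in H^{s+1}_+$, comparing Fourier coefficients shows that $DSh=S(D+1)h$ and
$T_uSh=ST_uh+\widehat{uh}(-1)\,1$. For $h=We_n$ we get
\[
L_uSWe_n=(\lambda_n+1)SWe_n+\eta_n1 .
\]
Now apply $W^{-1}$, use $W^{-1}L_u=\Lambda W^{-1}$, and take the $p$th component.
\end{proof}

\section{Analytic diagonalization of the Lax operator}\label{sec:diag}

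In this section we fix $w\in H^s_{r,0}$ and diagonalize $L_u$ for complex $u$ near $w$, ignoring the
normalization \eqref{eq:normalization}. Let $\Lambda(w):=\diag(\lambda_n(w))$, and let $\M^{s+1}_0$ be the
closed subspace of $\M^{s+1}$ of matrices with {\em zero diagonal}.

\begin{Prop}\label{prop:diag}
There are an open ball $B\subset H^s_{c,0}$ centered at $w$ and holomorphic maps $X:B\to\M^{s+1}_0$ and
$\Delta:B\to\ell^\infty$, vanishing at $w$, such that
\[
W(u):=U(w)\big(I+X(u)\big),\qquad \Lambda(u):=\Lambda(w)+\Delta(u)
\]
have the following properties.
\begin{itemize}
\item[(i)] For $u\in B$ one has $L_uW=W\Lambda$ and $\|\Delta\|_{\ell^\infty}\le1/4$, and $W$ is invertible in
$\M^{s+1}$. The maps $X,W,W^{-1}:B\to\M^{s+1}$ are bounded.
\item[(ii)] For real $u\in B$ one has $\Lambda_{nn}=\lambda_n(u)$, and $We_n$ is a nonzero multiple of $f_n(u)$.
\end{itemize}
\end{Prop}

\begin{proof}
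(i) By Lemmas \ref{lem:algebra} and \ref{lem:U(w)}, $V(u):=U(w)^*T_{u-w}U(w)$ is a continuous affine function of
$u$ with values in $\M^s$. The operators $L_wU(w)$ and $U(w)\Lambda(w)$ are bounded from $\h^{s+1}_{\ge0}$ to
$\h^s_{\ge0}$ and agree on each $e_n$. Therefore $U(w)^*L_uU(w)=\Lambda(w)-V(u)$, and $L_uW=W\Lambda$ is
equivalent to
\begin{equation}\label{eq:Friedrichs}
\Lambda(w)X-X\Lambda(w)-\Delta=V(u)(I+X)+X\Delta .
\end{equation}
The left side has the entries $(\lambda_p(w)-\lambda_n(w))X_{pn}$ off the diagonal and $-\Delta_n$ on it. By
\eqref{eq:spacing}, it defines a linear isomorphism $\M^{s+1}_0\times\ell^\infty\to\M^s$. By
Lemma \ref{lem:algebra}, the right side is a continuous polynomial in $(u,X,\Delta)$ with values in $\M^s$. At
$u=w$ it reduces to the quadratic term $X\Delta$. The implicit function theorem thus yields a holomorphic solution
$(X,\Delta)$ near $w$ that vanishes at $w$. The other claims hold by continuity if $B$ is small enough.

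(ii) The vectors $We_n\in H^{s+1}_+$ are eigenfunctions of the self-adjoint operator $L_u$. Their span is dense,
since $W$ is invertible on $H_+$. Hence the numbers $\Lambda_{nn}$ are real and exhaust the spectrum. They increase
strictly with $n$ because $\|\Delta\|_{\ell^\infty}\le1/4$. As the spectrum is simple, (ii) follows.
\end{proof}

In view of (ii), we write $\lambda_n(u):=\Lambda_{nn}(u)$ and $\gamma_n:=\lambda_n-\lambda_{n-1}-1$ for all $u\in B$.
From \eqref{eq:spacing} at $w$ and $\|\Delta\|_{\ell^\infty}\le1/4$ we obtain, on $B$,
\begin{equation}\label{eq:separation}
|\lambda_p-\lambda_n|\ge\tfrac12|p-n|\quad\text{for all }p,n,\qquad
|\lambda_p-\lambda_n-1|\ge\tfrac12\quad\text{for }p\ne n+1 .
\end{equation}

\section{Analyticity of the Birkhoff map}\label{sec:Birkhoff}

In this section we prove Theorem \ref{th:U} and deduce that $\Phi$ is real analytic. We keep $w$, $B$, and $W$ as in
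Section \ref{sec:diag}, and define $N,\nu_n,\xi,\eta$ on $B$ by \eqref{eq:N}. The map $N:B\to\M^{s+1}$ is
holomorphic, and $\|\xi\|_{s+1}$ and $\|\eta\|_s$ are bounded on $B$. The following proposition takes the place of
\cite[Proposition 5.1]{GKT4}. It is proved in Section \ref{sec:nu}, using only Sections \ref{sec:prelim} and
\ref{sec:diag}.

\begin{Prop}\label{prop:nu}
One has
\[
\inf_{n\ge0}\nu_n(w)>0,\qquad \sup_{u\in B}\ \sum_{n\ge0}|\nu_n(u)-\nu_n(w)|<\infty .
\]
\end{Prop}

The map $(\nu_n)_{n\ge0}:B\to\ell^\infty$ is continuous, and $W_{00}(w)=\la f_0(w)|1\ra>0$. After shrinking $B$ we
may therefore assume that, for some $c>0$,
\begin{equation}\label{eq:lower}
|\nu_n(u)|\ge c,\qquad W_{00}(u)\ne0,\qquad u\in B,\ n\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:U}]
Since $w$ is arbitrary, it suffices to work near $w$. The claim on the eigenvalues is contained in
Proposition \ref{prop:diag}. Set
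\[
\rho_0:=1,\qquad \rho_n(u):=\prod_{k=0}^{n-1}\frac{\nu_k(u)}{\nu_k(w)},\quad n\ge1 .
\]
Then $|\rho_n(u)|\le\exp\sum_k|\nu_k(u)-\nu_k(w)|/\nu_k(w)$, which is bounded uniformly in $n$ and $u$ by
Proposition \ref{prop:nu}. By (A1), $\rho:B\to\ell^\infty$ is holomorphic, and hence so is
\[
Z:=\frac1{W_{00}}\,W\diag(\rho_n):B\to\M^{s+1}.
\]

Let $u\in B$ be real. The columns $h_n:=Ze_n$ are nonzero multiples of the $f_n(u)$, so they are orthogonal. The
coefficient of $h_{n+1}$ in the expansion of $Sh_n$ is $\rho_n\nu_n(u)/\rho_{n+1}=\nu_n(w)$. Thus
\[
\la h_0|1\ra=1,\qquad \la Sh_n|h_{n+1}\ra=\nu_n(w)\|h_{n+1}\|_0^2>0 .
\]
Comparison with \eqref{eq:normalization} gives $f_n(u)=h_n/\|h_n\|_0$, that is,
\[
U(u)=Z\,(Z^*Z)^{-1/2}.
\]
The matrix $Z^*Z=\diag(\|h_n\|_0^2)$ is a real analytic function of $u$ by Lemma \ref{lem:algebra}, and at $w$ it is
a positive multiple of $I$. By (A2), $U$ is real analytic near $w$.
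\end{proof}

We collect the scaling factors in the diagonal matrix $K(u)$, with $K_0:=1$ and $K_n:=(n\kappa_n)^{-1/2}$ for $n\ge1$.

\begin{Lem}\label{lem:K}
The map $K:H^s_{r,0}\to\ell^\infty$ is real analytic, and its values are invertible in $\ell^\infty$.
\end{Lem}

\begin{proof}
For $p=n+1$, \eqref{eq:rank one} reads $\gamma_{n+1}\nu_n=\xi_{n+1}\eta_n$. By \eqref{eq:lower} and
Lemma \ref{lem:algebra}(ii) with $A=S$, there is a constant $G$ such that $\sum_p|\gamma_p|\le G$ on $B$. By
\eqref{eq:separation}, for $P>n$,
\[
\sum_{p>P}\frac{|\gamma_p|}{|\lambda_p-\lambda_n|}\le\frac{2G}{P-n}.
\]
Hence, for each $n$, the product \eqref{eq:Phi} converges uniformly on $B$ to a holomorphic function $\kappa_n$.
Again by \eqref{eq:separation}, $|n\kappa_n|\le2e^{2G}$. By (A1), $(n\kappa_n)_{n\ge1}:B\to\ell^\infty$ is
holomorphic.

At $w$ we bound $n\kappa_n$ from below as in \cite[Section 2]{GKT5}. The factors with $p<n$ are at least $1$. Those
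with $p>n$ are at least $(1+\gamma_p)^{-1}\ge e^{-\gamma_p}$, since $\lambda_p-\lambda_n\ge1+\gamma_p$. So
$n\kappa_n(w)\ge(1+|\lambda_0|)^{-1}e^{-|\lambda_0|}$, and (A2) applies.
\end{proof}

Since $\Phi_n=\sqrt n\,(KU^*1)_n$ for $n\ge1$, and $KU^*1$ is real analytic with values in $\h^{s+1}_{\ge0}$, we
have proved the following.

\begin{Coro}\label{coro:analytic}
The map $\Phi:H^s_{r,0}\to\h^{s+1/2}_+$ is real analytic.
\end{Coro}

\section{Proof of Theorem \ref{th:Phi}}\label{sec:proof}

What remains to be shown is that the differential of $\Phi$ is invertible.

\begin{Prop}\label{prop:iso}
For any $w\in H^s_{r,0}$, the operator $d_w\Phi:H^s_{r,0}\to\h^{s+1/2}_+$ is an isomorphism of real Hilbert spaces.
\end{Prop}

This is an immediate consequence of the next two lemmas.

\begin{Lem}\label{lem:Fredholm}
The operator $d_w\Phi$ is Fredholm of index zero.
\end{Lem}

\begin{Lem}\label{lem:injective}
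The operator $d_w\Phi$ is one-to-one.
\end{Lem}

In this section all potentials are real, and $N,\nu_n,\xi,\eta$ denote the quantities \eqref{eq:N} formed with
the {\em normalized} matrix $U(u)$ in place of $W$. They are real analytic in $u$ by Theorem \ref{th:U}, and
$\xi_n=\la1|f_n\ra$, $\nu_n=\la Sf_n|f_{n+1}\ra>0$. From $L_u1=-\Pi u$ and $U^*L_u=\Lambda U^*$ we get
\begin{equation}\label{eq:Pi u}
\Lambda\xi=-U^*\Pi u .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:Fredholm}]
Let $Q:\h^s_{\ge0}\to\h^s_+$ delete the component of index $0$. By \eqref{eq:Pi u},
\[
\big(\sqrt n\,\Phi_n(u)\big)_{n\ge1}=QKD\xi=Q\big(A(u)\Pi u+R(u)\big),
\]
where $A:=-KU^*$ and $R:=K(D-\Lambda)\xi$. By Theorem \ref{th:U} and Lemma \ref{lem:K}, $A$ and $R$ are real analytic
with values in $\M^{s+1}$ and $\h^{s+1}_{\ge0}$, and $A(w)$ is invertible in $\M^{s+1}$. The differential at $w$ of
the right side is the operator $H^s_{r,0}\to\h^s_+$ given by
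\[
v\mapsto QA(w)\Pi v+Q\,d_wA[v]\,\Pi w+Q\,d_wR[v].
\]
Over $\R$, the operators $\Pi:H^s_{r,0}\to\h^s_{\ge0}$, $A(w)$, and $Q$ are Fredholm with indices $-2$, $0$, and $2$.
So the first term is Fredholm of index zero.

The third term is bounded into $\h^{s+1}_+$, hence compact into $\h^s_+$. The same holds for the second term if
$\Pi w$ is replaced by a finitely supported sequence $z$. By Lemma \ref{lem:algebra}(i), this replacement changes the
operator by at most $C\|\Pi w-z\|_s$ in norm. The second term is thus a norm limit of compact operators, so it is
compact. Since multiplication by $\sqrt n$ is an isomorphism $\h^{s+1/2}_+\to\h^s_+$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:injective}]
We first express $N$ through the spectral data. By \eqref{eq:rank one} and Proposition \ref{prop:known}(ii),
\[
\xi_{n+1}\eta_n=\gamma_{n+1}\nu_n=|\xi_{n+1}|^2\nu_n/\kappa_{n+1}.
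\]
Hence $\eta_n=\nu_n\overline{\xi_{n+1}}/\kappa_{n+1}$ on the set $\{\Phi_{n+1}\ne0\}$. This set is dense by
Proposition \ref{prop:known}(iii), so the identity holds everywhere by continuity. By \eqref{eq:rank one}, the vector
$q^{(n)}:=Ne_n/\nu_n$ therefore has the components
\begin{equation}\label{eq:q}
q^{(n)}_{n+1}=1,\qquad
q^{(n)}_p=\frac{\xi_p\,\overline{\xi_{n+1}}}{\kappa_{n+1}(\lambda_p-\lambda_n-1)},\quad p\ne n+1 .
\end{equation}
As $N=U^*SU$ is an isometry and $\nu_n>0$, we have $Ne_n=q^{(n)}/\|q^{(n)}\|_0$.

Now suppose that $d_w\Phi[v]=0$, and let a dot denote the derivative at $w$ in the direction $v$. From
$\lambda_n=n-\sum_{k>n}|\Phi_k|^2$ we get $\dot\lambda_n=0$ for all $n$. Then $\dot\kappa_n=0$, because the product
\eqref{eq:Phi} converges uniformly on a complex ball around $w$ (see the proof of Lemma \ref{lem:K}). From
$\xi_n=\sqrt{\kappa_n}\,\Phi_n$ we get $\dot\xi_n=0$ for $n\ge1$. Since $\xi_0>0$ and $\|\xi\|_0=1$, also
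$\dot\xi_0=0$.

By \eqref{eq:q}, $\dot q^{(n)}=0$ for every $n$, and so $\dot N=0$. The columns of $U^*$ are
$U^*e_k=U^*S^k1=N^k\xi$, whence $\dot U=0$. Differentiating \eqref{eq:Pi u} now gives $\Pi v=0$. As $v$ is real,
$v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Phi}]
By Corollary \ref{coro:analytic}, Proposition \ref{prop:iso}, and the analytic inverse function theorem, $\Phi$ is
a real analytic local diffeomorphism at every point. It is bijective by Proposition \ref{prop:known}(iii). Hence its
inverse is real analytic on all of $\h^{s+1/2}_{r,0}$.
\end{proof}

\section{The subdiagonal of the shift matrix}\label{sec:nu}

In this last section we prove Proposition \ref{prop:nu}. We return to the notation of Section \ref{sec:Birkhoff},
so that $N=W^{-1}SW$ with $W=U(w)(I+X)$.

\begin{proof}[Proof of Proposition \ref{prop:nu}]
By \eqref{eq:rank one} and \eqref{eq:separation}, $|N_{pn}|\le2|\xi_p||\eta_n|$ whenever $p\ne n+1$.
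Lemma \ref{lem:algebra}(ii) then gives a constant $C$ such that
\begin{equation}\label{eq:off}
\sum_{n\ge0}\ \sum_{p\ne n+1}|A_{pn}|\,|N_{pn}(u)|\le C\|A\|_{s+1},\qquad A\in\M^{s+1},\ u\in B .
\end{equation}

The columns of $N(w)=U(w)^*SU(w)$ are unit vectors, and $\nu_n(w)>0$ by \eqref{eq:normalization}. Taking $u=w$ and
$A=N(w)$ in \eqref{eq:off}, we find $\sum_n(1-\nu_n(w)^2)<\infty$. So $\nu_n(w)\to1$, which proves the first claim.

For the second claim, take the entry $(n+1,n)$ of the identity
\[
(I+X)N(u)=N(w)(I+X).
\]
Because the diagonal of $X$ vanishes, the result is
\[
\nu_n(u)-\nu_n(w)=\sum_{q\ne n}N_{n+1,q}(w)X_{qn}-\sum_{p\ne n+1}X_{n+1,p}N_{pn}(u).
\]
No subdiagonal entry of $N(w)$ or $N(u)$ occurs on the right. Moreover, $X_{qn}=(SX^\top)_{n+1,q}$ and
$X_{n+1,p}=(X^\top S)_{pn}$. Applying \eqref{eq:off} at $w$ with $A=SX^\top$, and at $u$ with $A=X^\top S$, we obtain
\[
\sum_{n\ge0}|\nu_n(u)-\nu_n(w)|\le C'\|X(u)\|_{s+1}.
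\]
The right side is bounded on $B$ by Proposition \ref{prop:diag}(i).
\end{proof}

\end{document}
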